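\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sU}{\mathcal{U}}
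\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\lin}{^{\mathrm{lin}}}
\newcommand{\abvar}{^{\mathrm{abvar}}}
\newcommand{\uu}{^{\mathrm{u}}}
\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\sss}{^{\mathrm{ss}}}
\newcommand{\ssc}{^{\mathrm{sc}}}
\newcommand{\scu}{^{\mathrm{scu}}}

\begin{document}

\title{Strong approximation for homogeneous spaces\\
via a maximal torus of the stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borovoi and Demarche proved that the Manin obstruction controls strong
approximation on $X=H\backslash G$, where $G$ is a connected algebraic group
over a number field, possibly nonlinear, and $H$ is a connected subgroup.
We give a short proof of their theorem, with the same hypotheses and the same
conclusion. An unobstructed adelic point of $X$ is lifted to an unobstructed
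adelic point of $T\backslash G$, for a suitable maximal torus $T$ of $H$.
The theorem then follows from Harari's theorem on semiabelian varieties and
the Hasse principle for torsors of simply connected groups.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

We work over a number field $k$, with algebraic closure $\kbar$, ring of
ad\`eles $\A$ and set of archimedean places $\Omega_\infty$. A finite set $S$
of places gives a decomposition $\A=\A^S\times k_S$, where
$k_S=\prod_{v\in S}k_v$; we abbreviate $k_{\Omega_\infty}$ to $k_\infty$.
All our varieties are smooth and geometrically integral. For a variety $X$, put
$\ov X=X\times_k\kbar$ and $\Br(X)=H^2_{\textup{\'et}}(X,\Gm)$, and let
$\Br_1(X)$ consist of the classes that vanish on $\ov X$. The Manin pairing
\[
\Br(X)\times X(\A)\to\Q/\Z,\qquad \langle b,x\rangle=\sum_v\inv_v b(x_v),
\]
is locally constant in $x$, and it vanishes when $x\in X(k)$ or when $b$ is a
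constant class; see \cite{Po}, Section 8.2. Thus a limit of rational points is
orthogonal to $\Br(X)$. For homogeneous spaces there is the following converse
(the notation is explained in \ref{ss:groups}).

\begin{theorem}[Borovoi and Demarche \cite{BD}, Theorem 0.1]\label{thm:intro}
Consider connected algebraic $k$-groups $H\subset G$ and a finite set of places
$S\supset\Omega_\infty$. Suppose that $\Sha(G\abvar)$ is finite and that
$G\ssc(k)$ is dense in $G\ssc(\A^S)$. If an adelic point $x$ of
$X=H\backslash G$ is orthogonal to $\Br(X)$, then there are $k$-points of $X$
that are arbitrarily close to $x$ in $X(\A^S)$ and lie in the connected
component of $x$ in $X(k_\infty)$.
\end{theorem}

This is a consequence of the more precise Main Theorem 1.4 of \cite{BD},
restated below under the same number. The purpose of this note is to give a
simpler proof of that theorem in its full generality.

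The proof in \cite{BD} fibres an auxiliary space over a semiabelian variety. It
applies Harari's theorem \cite{H} to the base. The fibres are homogeneous spaces
with noncommutative stabilizers, and they are treated by Borovoi's Hasse
principle and a theorem of Colliot-Th\'el\`ene and Xu \cite{CTX}. Much of the
work goes into extending the transcendental Brauer classes of the fibres to the
total space, uniformly in the fibre. Two other methods are known for linear
groups. One uses abelianization and duality for complexes of tori (Demarche
\cite{D11}, \cite{D13}, Demarche and Harari \cite{DH}). The other uses descent,
under tori (Wei \cite{W}, Cao, Demarche and Xu \cite{CDX}) or under connected
linear groups (Cao \cite{C}); it passes through the twists of a torsor and a
comparison of their Brauer groups.

We shrink the stabilizer before fibring. After two standard reductions, we
consider morphisms
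\[
X=H\backslash G\ \longleftarrow\ Z=T\backslash G\ \longleftarrow\
W=T\backslash(G\times P)\ \longrightarrow\ Y.
\]
Here $T$ is a maximal torus of $H$ depending on $x$, the torus $P$ is
quasi-trivial, $Y$ is semiabelian, and $W\to Y$ is a \emph{torsor} under a simply
connected group. The key step is Proposition \ref{prop:lift-Z}: the point $x$
lifts to a point of $Z(\A)$ orthogonal to $\Br_1(Z)$. To obtain such a lift we
correct a given one at a single place, at which $T$ is elliptic. The relevant
transcendental classes of $X$ become algebraic on $Z$, no twisting occurs, and
the fibres of $W\to Y$ carry no obstruction.

As a result we need neither the theorem of Colliot-Th\'el\`ene and Xu, nor
Kottwitz's global exact sequence, nor a Hasse principle for non-principal
homogeneous spaces. We also avoid the following tools of \cite{BD}: the theorem of
Gabber and de Jong, resolution of singularities, the vanishing of
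$\Br(\ov{G\ssc})$, the triviality of the action of $G(\kbar)$ on $\Br(\ov X)$,
and the computation with coflasque resolutions and $1$-motives. In exchange we
use three classical facts on maximal tori. The results we quote are collected
in \ref{ss:known}.

Several ingredients are borrowed. The two reductions are variants of
\cite{BCTS}, Proposition 3.1. The auxiliary torus $P$ goes back to \cite{B96},
and the correction of a lift by an element of $P(\A)$ is taken from \cite{BD},
Section 7. Proposition \ref{prop:Sansuc} is Sansuc's. Maximal tori with
prescribed local behaviour are a classical device of Kneser and Harder; for their
use in reducing a Galois cohomology class to a torus, see \cite{B98}, Section 5,
and \cite{Ka}, Lemma A.1. We know of no earlier occurrence of
Proposition \ref{prop:lift-Z}.

\section{Main result}

\begin{subsec}\label{ss:groups}
Our notation for groups is that of \cite{BD}. A connected algebraic $k$-group $G$
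is an extension of an abelian variety $G\abvar$ by a connected linear group
$G\lin$. The latter has unipotent radical $G\uu$ and reductive quotient $G\red$.
The derived group of $G\red$ is $G\sss$, with simply connected cover $G\ssc$.
Finally, $G\scu=G\ssc\times_{G\red}G\lin$. This extension of $G\ssc$ by $G\uu$
maps to $G$, so it acts on every $G$-variety. By the Levi decomposition, the
variety $G\scu$ is the product of $G\ssc$ and an affine space.
\end{subsec}

\begin{subsec}
Let $H\subset G$ be a $k$-subgroup, $X=H\backslash G$, and $\pi\colon G\to X$ the
quotient map. Put
\[
\Br_1(X,G)=\{b\in\Br(X)\ :\ \pi^*b\in\Br_1(G)\}.
\]
Groups and their quotients are pointed varieties, and we call every base point
$e$. For a pointed variety $V$ we have $\Br_1(V)=\Br(k)\oplus\Br_{1,e}(V)$, where
$\Br_{1,e}(V)$ consists of the classes vanishing at $e$. By a \emph{character} of
an abstract abelian group we mean a homomorphism to $\Q/\Z$. A character of a
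subgroup always extends to the whole group.
\end{subsec}

\begin{subsec}
For a variety $V$ put $V(\A)_\bullet=V(\A^{\Omega_\infty})\times\pi_0(V(k_\infty))$.
The Manin pairing factors through this quotient of $V(\A)$. We call an open
subset of $V(\A)$ \emph{saturated} if it is the preimage of a subset of
$V(\A)_\bullet$.
\end{subsec}

\begin{maintheorem}[\cite{BD}]\label{thm:main}
Consider connected algebraic groups $H\subset G$ over a number field $k$, neither
of them assumed linear, and put $X=H\backslash G$. Let $S\supset\Omega_\infty$ be
a finite set of places, and $S_f=S\smallsetminus\Omega_\infty$. Suppose that the
Tate--Shafarevich group $\Sha(G\abvar)$ is finite and that $G\ssc(k)$ is dense in
$G\ssc(\A^S)$. Then a point of $X(\A)_\bullet$ is orthogonal to $\Br_1(X,G)$ if
and only if it belongs to the closure of $X(k)\cdot G\scu(k_{S_f})$.
\end{maintheorem}

Theorem \ref{thm:intro} follows, since $G\scu(k_{S_f})$ moves only the components
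indexed by $S_f$.

\begin{subsec}\label{ss:known}
\emph{Known results.} Besides the structure theory of algebraic groups, we use the
following.
\begin{enumerate}
\item[(R1)] (\cite{H}, Theorem 4.) If $Y$ is a semiabelian $k$-variety with
$\Sha(Y\abvar)$ finite, then every saturated open subset of $Y(\A)$ containing a
point orthogonal to $\Br_1(Y)$ contains a $k$-point.

\item[(R2)] (\cite{PR}, Theorems 6.4 and 6.6, Proposition 7.6.) Let $N$ be an
extension of a simply connected semisimple $k$-group by a unipotent group. Then
$H^1(k_v,N)=1$ for finite $v$, every $k$-torsor under $N$ with an adelic point has
a $k$-point, and $N(k_\infty)$ is connected. The references treat semisimple $N$;
the general case follows because a unipotent group is an affine space and has
trivial $H^1$.

\item[(R3)] Let $L$ be a connected reductive $k$-group. A maximal torus $T$ is
\emph{fundamental at $v$} if its $k_v$-rank is minimal among the maximal tori of
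$L_{k_v}$. For any finite set of places, some maximal $k$-torus of $L$ is
fundamental at all of them (\cite{PR}, Section 7.1, Corollary 3). If $T$ is
fundamental at $v$, then $H^1(k_v,T)\to H^1(k_v,L)$ is surjective (\cite{Ko},
10.2). If moreover $v$ is finite, then $T$ is elliptic at $v$, that is, its
preimage in $L\ssc$ is anisotropic over $k_v$ (\cite{PR}, Theorem 6.21).

\item[(R4)] For a $k$-torus $T$ with character module $\widehat T$ and a finite
place $v$, the cup product followed by $\inv_v$ is a perfect pairing of finite
groups $H^1(k_v,\widehat T)\times H^1(k_v,T)\to\Q/\Z$ (\cite{M}, Corollary
I.2.3). For a number field $K$, the reciprocity map
$\rec\colon\A_K^\times\to\Gal(K^{\rm ab}/K)$ is surjective, and
$\chi(\rec a)=\sum_w\inv_w(\chi\cup a_w)$ for
$\chi\in H^2(K,\Z)=\Hom_{\rm cont}(\Gal(K^{\rm ab}/K),\Q/\Z)$ (see \cite{T}).

\item[(R5)] (\cite{San}, Lemmas 6.5, 6.6 and 6.9; here $k$ may be any field of
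characteristic $0$.) For a torus $T$ we have $\Pic(T)\cong H^1(k,\widehat T)$, a
finite group. For $N$ as in (R2) we have $\Br_1(N)=\Br(k)$. Let $V,V'$ be pointed
varieties, one of which is $\kbar$-rational, and let $\Phi$ be one of the functors
$H^0(-,\Gm)$, $\Pic$, $\Br_1$. Then every $c\in\Phi(V\times V')$ is a sum of
pullbacks from the two factors. Restricting to $V\times e$ and $e\times V'$, we
deduce that
\begin{equation}\label{eq:add}
c=p_V^*(c|_{V\times e})+p_{V'}^*(c|_{e\times V'})-c(e,e).
\end{equation}

\item[(R6)] Let $V'\to V$ be a torsor under a connected $k$-group $J$. By Lang's
theorem and Hensel's lemma, for almost all $v$ every integral $k_v$-point of $V$
lifts to an integral point of $V'$. Each map $V'(k_v)\to V(k_v)$ is open, by
smoothness. Hence $V'(\A)\to V(\A)$ is open, and it is surjective if
$H^1(k_v,J)=1$ for all $v$.
\end{enumerate}
\end{subsec}

\section{Sansuc's exact sequence}

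Part (a) of the next proposition is contained in \cite{San}, Proposition 6.10.
Part (b) comes out of the same argument, as was observed in \cite{BD}. We include
the proof, which is short when written with normalized cochains.

\begin{proposition}\label{prop:Sansuc}
Let $H\subset G$ be connected groups over a field of characteristic $0$, with $H$
linear, and let $X=H\backslash G$.

{\rm (a)} There is an exact sequence, functorial in the pair $(G,H)$,
\[
\Pic(G)\longrightarrow\Pic(H)\xrightarrow{\ \Delta_X\ }\Br(X)
\xrightarrow{\ \pi^*\ }\Br(G).
\]

{\rm (b)} Every $\beta\in\Br_1(G)$ with $\beta|_H=0$ belongs to $\pi^*\Br(X)$.
\end{proposition}

\begin{proof}
Consider the \v Cech spectral sequence of the fppf covering $\pi$,
\[
E_2^{p,q}=\check H^p\bigl(G/X,\,H^q(-,\Gm)\bigr)\ \Longrightarrow\ H^{p+q}(X,\Gm),
\]
which is functorial in $(G,H)$. We identify $H^p\times G$ with the $(p+1)$-fold
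fibre power of $G$ over $X$ by
\[
(h_1,\dots,h_p,g)\mapsto(h_1\cdots h_pg,\ h_2\cdots h_pg,\ \dots,\ h_pg,\ g).
\]
The groups $E_2^{p,q}$ can be computed with normalized cochains, that is, with the
classes $c\in H^q(H^p\times G,\Gm)$ that vanish on each subvariety $\{h_i=e\}$.

Let $q\le1$ and $p\ge1$. Since $\ov H$ is rational, \eqref{eq:add} applies to
$H\times(H^{p-1}\times G)$. It shows that a normalized cochain is the pullback of
its restriction to $H\times e$. For $p\ge2$ this restriction is zero, because
$H\times e\subset\{h_2=e\}$. Hence $E_2^{p,0}=E_2^{p,1}=0$ for $p\ge 2$. Moreover
the normalized complex for $q=1$ is $\Pic(G)\to\Pic(H)\to0$, the differential
being restriction up to sign. The spectral sequence therefore gives an exact
sequence
\[
0\to\coker[\Pic(G)\to\Pic(H)]\to\Br(X)\xrightarrow{\pi^*}\Br(G)
\xrightarrow{m^*-p_G^*}\Br(H\times G),
\]
where $m(h,g)=hg$. This proves (a). For $\beta$ as in (b), the class
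$m^*\beta-p_G^*\beta\in\Br_1(H\times G)$ vanishes on $H\times e$ and on
$e\times G$. It is zero by \eqref{eq:add}, and (b) follows.
\end{proof}

\begin{corollary}\label{cor:torus}
If $H$ is a torus, then $\Br(\ov X)\to\Br(\ov G)$ is injective, and so
$\Br_1(X,G)=\Br_1(X)$.
\end{corollary}

\begin{proof}
Apply (a) over $\kbar$, where $\Pic(\ov H)=0$.
\end{proof}

The next corollary says that the obstruction attached to a lift of an
unobstructed point comes from the fibre.

\begin{corollary}\label{cor:fibre}
Let $T\subset H\subset G$ be connected $k$-groups, with $H$ linear. Consider
$f\colon Z=T\backslash G\to X=H\backslash G$ and its fibre
$F=f^{-1}(e)=T\backslash H$. If $z\in Z(\A)$ and $f(z)$ is orthogonal to
$\Br_1(X,G)$, then there is a character $\xi$ of $\Br_{1,e}(F)$ such that
\[
\langle\alpha,z\rangle+\xi(\alpha|_F)=0\qquad\text{for all }\alpha\in\Br_{1,e}(Z).
\]
\end{corollary}

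\begin{proof}
Since characters extend, it suffices to show that $\alpha|_F=0$ implies
$\langle\alpha,z\rangle=0$. So let $\alpha|_F=0$. The pullback of $\alpha$ to $G$
lies in $\Br_1(G)$ and vanishes on $H$. By Proposition \ref{prop:Sansuc}(b) it
equals $\pi^*b$ for some $b\in\Br(X)$; then $b\in\Br_1(X,G)$ and $b(e)=0$. The class
$\alpha-f^*b$ vanishes on $G$, so by (a) for $(G,T)$ it equals $\Delta_Z(\lambda)$
with $\lambda\in\Pic(T)$. Restricting to $F$ we get
$\Delta_F(\lambda)=\alpha|_F-b(e)=0$. By (a) for $(H,T)$, we have
$\lambda=\lambda'|_T$ with $\lambda'\in\Pic(H)$. By functoriality,
\[
\alpha=f^*\bigl(b+\Delta_X(\lambda')\bigr).
\]
The class $b+\Delta_X(\lambda')$ lies in $\Br_1(X,G)$, so it is orthogonal to
$f(z)$.
\end{proof}

\section{Some lemmas}

\begin{lemma}\label{lem:choice}
Let $H$ be a connected linear $k$-group and $\Sigma$ a finite set of places. There
is a maximal $k$-torus $T\subset H$ such that

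{\rm (i)} $H^1(k_v,T)\to H^1(k_v,H)$ is surjective for all $v\in\Sigma$;

{\rm (ii)} the preimage $\wt T$ of $T$ in $H\scu$ is a torus, anisotropic over
$k_v$ for all finite $v\in\Sigma$.
\end{lemma}

\begin{proof}
Write $H=H\uu\rtimes L$ with $L$ reductive, and take $T\subset L$ fundamental at
all $v\in\Sigma$. Since all twisted forms of $H\uu$ have trivial $H^1$, the map
$H^1(k_v,L)\to H^1(k_v,H)$ is bijective. Also $H\scu=H\uu\rtimes L\ssc$, and
$\wt T$ is the preimage of $T$ in $L\ssc$. Both assertions now follow from (R3).
\end{proof}

The next two lemmas realize the character $\xi$ of Corollary \ref{cor:fibre} by a
point of the fibre, in the two cases that we need.

\begin{lemma}\label{lem:elliptic}
Let $T$ be a maximal torus of a connected linear $k$-group $H$, and let
$F=T\backslash H$. Suppose that the preimage $\wt T$ of $T$ in $H\scu$ is
anisotropic at a finite place $v$. Then every character of $\Br_{1,e}(F)$ has the
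form $\alpha\mapsto\inv_v\alpha(u)$ with $u\in F(k_v)$.
\end{lemma}

\begin{proof}
The group $H$ is the product of $T$ and the image of $H\scu$, so
$F=\wt T\backslash H\scu$. Let $\tau\in H^1(F,\wt T)$ be the class of the torsor
$H\scu\to F$, and let $M$ be the character module of $\wt T$. Since $\tau(e)=0$,
and since elements of $H^1(k,M)$ vanish over $\kbar$, we have a homomorphism
\[
c\colon H^1(k,M)\to\Br_{1,e}(F),\qquad c(\chi)=\chi\cup\tau .
\]

Let $\Gamma$ be either $\Gal(\kbar/k)$ or a decomposition subgroup at $v$. In both
cases $(M\otimes\Q)^\Gamma=0$ by hypothesis, whence
$H^1(\Gamma,M)=(M\otimes\Q/\Z)^\Gamma$. It follows that $H^1(k,M)\to H^1(k_v,M)$ is
injective. By (R4), every character of $H^1(k,M)$ is therefore given by cup
product with an element of $H^1(k_v,\wt T)$. As $H^1(k_v,H\scu)=1$ by (R2), this
element is $\tau(u)$ for some $u\in F(k_v)$. Thus every character of $H^1(k,M)$
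has the form
\[
\chi\mapsto\inv_v\bigl(\chi\cup\tau(u)\bigr)=\inv_v c(\chi)(u).
\]

It remains to see that $c$ is bijective. It is injective by what we have just
proved, because characters separate elements. On the other hand
$\Br_{1,e}(H\scu)=0$ by (R5), so Proposition \ref{prop:Sansuc}(a) for
$(H\scu,\wt T)$ shows that $\Br_{1,e}(F)$ lies in the image of
$\Pic(\wt T)\cong H^1(k,M)$. Hence its order is at most that of the finite group
$H^1(k,M)$, and $c$ is bijective.
\end{proof}

\begin{lemma}[{\rm cf.\ \cite{BD}, Lemma 4.1}]\label{lem:P}
Let $P=(R_{K/k}\Gm)^r$, where $K/k$ is a finite extension. Then every character of
$\Br_{1,e}(P)$ has the form $\alpha\mapsto\langle\alpha,p\rangle$ with $p\in P(\A)$.
\end{lemma}

\begin{proof}
We have $\Pic(\ov P)=0$ and $\kbar[P]^\times=\kbar^\times\times\widehat P$. Hence the
Hochschild--Serre spectral sequence identifies $\Br_{1,e}(P)$ with
$H^2(k,\widehat P)$, evaluation at a point becoming the cup product. By Shapiro's
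lemma $H^2(k,\widehat P)=H^2(K,\Z)^r$, and the group of characters of this group is
$\Gal(K^{\rm ab}/K)^r$. By (R4), the character defined by
$p=(a_i)\in P(\A)=(\A_K^\times)^r$ is $(\rec a_i)$, and $\rec$ is surjective.
\end{proof}

\begin{lemma}\label{lem:central}
Let $G_1\to G_2$ be a surjective homomorphism of connected $k$-groups with central
kernel. Then $G_1\ssc\cong G_2\ssc$, and $G_1\scu(\A)\to G_2\scu(\A)$ is surjective.
\end{lemma}

\begin{proof}
The quotient of $G_2$ by the image of $G_1\lin$ is an abelian variety, so this image
is $G_2\lin$. Hence $G_1\uu$ maps onto $G_2\uu$, and $G_1\red\to G_2\red$ is
surjective with central kernel. Therefore $G_1\ssc\cong G_2\ssc$, and
$G_1\scu\to G_2\scu$ is surjective with unipotent kernel. Now apply (R6).
\end{proof}

\section{Lifting adelic points}

\begin{proposition}\label{prop:lift-Z}
Let $H\subset G$ be connected $k$-groups, with $H$ linear, and let
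$X=H\backslash G$. If $x\in X(\A)$ is orthogonal to $\Br_1(X,G)$, then there is a
maximal $k$-torus $T\subset H$ such that $x$ lifts to an adelic point of
$Z=T\backslash G$ orthogonal to $\Br_1(Z)$.
\end{proposition}

\begin{proof}
By (R6) there are a finite set of places $\Sigma\supset\Omega_\infty$ and
$(g_v)\in G(\A^\Sigma)$ such that $x_v=e\cdot g_v$ for $v\notin\Sigma$. Fix a place
$v_0\notin\Sigma$, and choose $T$ by Lemma \ref{lem:choice} for the set
$\Sigma\cup\{v_0\}$. Let $f\colon Z\to X$ and $F\subset Z$ be as in
Corollary \ref{cor:fibre}.

For $v\notin\Sigma$ put $z_v=e\cdot g_v\in Z(k_v)$. For $v\in\Sigma$, the
$H$-torsor $\pi^{-1}(x_v)$ contains a $T$-torsor defined over $k_v$, by
Lemma \ref{lem:choice}(i). The image of this $T$-torsor in $Z$ is a $k_v$-point
$z_v$ above $x_v$. We obtain $z\in Z(\A)$ with $f(z)=x$. By
Corollary \ref{cor:fibre} and Lemma \ref{lem:elliptic}, there is $u\in F(k_{v_0})$
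such that
\begin{equation}\label{eq:u}
\langle\alpha,z\rangle+\inv_{v_0}\alpha(u)=0
\qquad\text{for all }\alpha\in\Br_{1,e}(Z).
\end{equation}

Define $z'\in Z(\A)$ by replacing the component $z_{v_0}=e\cdot g_{v_0}$ with
$u\cdot g_{v_0}$. Since $f$ is $G$-equivariant, $f(z')=x$. The variety $\ov F$ is
rational, because the big Bruhat cell of $\ov H$ is the product of $\ov T$ and an
affine space. So we may apply \eqref{eq:add} to the pullback of $\alpha$ under the
action map $F\times G\to Z$, which gives
\[
\alpha(u\cdot g_{v_0})=\alpha(u)+\alpha(e\cdot g_{v_0}).
\]
Hence $\langle\alpha,z'\rangle$ is the left-hand side of \eqref{eq:u}, and $z'$ is
orthogonal to $\Br_1(Z)$.
\end{proof}

\begin{construction}\label{con:W}
Let $T$ be a torus in a connected $k$-group $G$, and let $Z=T\backslash G$. Choose a
finite extension $K/k$ splitting $T$, and let
$\iota\colon T\hookrightarrow P=R_{K/k}(T_K)\cong(R_{K/k}\Gm)^r$ be the canonical
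embedding. Put
\[
T_1=\{(t,\iota(t)):t\in T\}\subset G\times P,\qquad W=T_1\backslash(G\times P).
\]
The projection $W\to(T\times P)\backslash(G\times P)=Z$ is $G$-equivariant and is a
torsor under $P$. We identify its fibre over $e$ with $P$ by $p\mapsto e\cdot p$.
\end{construction}

\begin{proposition}\label{prop:lift-W}
Every $z\in Z(\A)$ orthogonal to $\Br_1(Z)$ lifts to a point of $W(\A)$ orthogonal
to $\Br_1(W)$.
\end{proposition}

\begin{proof}
By Hilbert's Theorem 90 and (R6), $z$ lifts to some $w\in W(\A)$. By
Corollary \ref{cor:torus} we have $\Br_1(Z,G\times P)=\Br_1(Z)$, so
Corollary \ref{cor:fibre} applies to $T_1\subset T\times P\subset G\times P$ and
$w$. Together with Lemma \ref{lem:P} it gives $p\in P(\A)$ such that
\[
\langle\alpha,w\rangle+\langle\alpha|_P,p\rangle=0
\qquad\text{for all }\alpha\in\Br_{1,e}(W).
\]
By \eqref{eq:add}, applied to the pullback of $\alpha$ under the action map
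$W\times P\to W$, the left-hand side equals $\langle\alpha,w\cdot p\rangle$. Thus
$w\cdot p$ is the required lift.
\end{proof}

\section{Proof of the main theorem}

Let $X=H\backslash G$, with $G$ and $H$ connected and $\Sha(G\abvar)$ finite. We
first show that the pair $(X,G)$ has the following property, which does not
involve $S$.

\medskip
(P) \emph{If a saturated open set $\sU\subset X(\A)$ contains a point $x$ orthogonal
to $\Br_1(X,G)$, then $\sU$ meets $X(k)\cdot G\scu(\A)$.}

\begin{subsec}\label{ss:red1}
\emph{First reduction: we may assume that $H$ is linear.}
Let $D$ be the intersection of $H$ with the centre of $G$, and put $G'=G/D$ and
$H'=H/D$, so that $X=H'\backslash G'$. The centre of $G$ is the kernel of the
adjoint representation, hence $H'$ is linear. The abelian variety ${G'}\abvar$ is a
quotient of $G\abvar$, hence a direct factor up to isogeny. Finiteness of $\Sha$ is
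invariant under isogeny (\cite{M}, Lemma I.7.1), so $\Sha({G'}\abvar)$ is finite.
By functoriality $\Br_1(X,G')\subset\Br_1(X,G)$, and by Lemma \ref{lem:central} the
groups $G\scu(\A)$ and ${G'}\scu(\A)$ have the same orbits in $X(\A)$. Therefore
(P) for $(X,G')$ implies (P) for $(X,G)$.
\end{subsec}

\begin{subsec}\label{ss:red2}
\emph{Second reduction: we may also assume that $G\sss$ is simply connected.}
Let $\mu$ be the centre of $G\ssc$, let $Q\supset\mu$ be a maximal $k$-torus of
$G\ssc$, and put $G^{\rm ad}=G\ssc/\mu$. The group $E=(G\ssc\times Q)/\mu$, with
$\mu$ embedded diagonally, is a central extension of $G^{\rm ad}$ by $Q$, and its
derived group is $G\ssc$. Since $G$ is connected, its action on $G\sss$ by
conjugation defines a homomorphism $G\to G^{\rm ad}$, which is surjective on
$G\lin$. Put
\[
G'=G\times_{G^{\rm ad}}E .
\]
This is a central extension of $G$ by $Q$, so ${G'}\abvar=G\abvar$. We have
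$X=H'\backslash G'$, where the preimage $H'$ of $H$ is connected and linear. As
${G'}\lin$ maps onto $E$, the group ${G'}\sss$ maps onto $G\ssc$. These two groups
have the same dimension by Lemma \ref{lem:central}, so ${G'}\sss\cong G\ssc$.

By Corollary \ref{cor:torus} for $(G',Q)$, the map $\Br(\ov G)\to\Br(\ov{G'})$ is
injective, whence $\Br_1(X,G')=\Br_1(X,G)$. Using Lemma \ref{lem:central} again, we
see that (P) for $(X,G')$ implies (P) for $(X,G)$.
\end{subsec}

\begin{subsec}
\emph{Proof of Property} (P).
After \ref{ss:red1} and \ref{ss:red2}, the group $H$ is linear, $N=G\scu$ is a normal
subgroup of $G$, and $G/N$ is semiabelian. Let $x$ and $\sU$ be as in (P). Choose
$T$ by Proposition \ref{prop:lift-Z}, form $W$ as in Construction \ref{con:W}, and
let $q\colon W\to Z\to X$ be the composite map. By Propositions \ref{prop:lift-Z}
and \ref{prop:lift-W}, the saturated open set $\sU_W=q^{-1}(\sU)$ contains a point
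$w$ orthogonal to $\Br_1(W)$.

Consider $Y=(G\times P)/NT_1$. It is the quotient of $(G/N)\times P$ by a subtorus,
hence a semiabelian variety with $Y\abvar=G\abvar$. Since $\iota$ is injective, we
have $T_1\cap N=1$. As $N$ is normal in $G\times P$, the natural map
$\psi\colon W\to Y$ is then a right torsor under $N$. The set $\psi(\sU_W)$ is open
by (R6). It is saturated, because $\psi$ is equivariant and the identity component
of $(G\times P)(k_\infty)$ maps onto that of $Y(k_\infty)$. It contains $\psi(w)$,
which is orthogonal to $\Br_1(Y)$.

By (R1) there is $w'\in\sU_W$ such that $y=\psi(w')$ lies in $Y(k)$. The fibre
$\psi^{-1}(y)$ is a $k$-torsor under $N$ with the adelic point $w'$. By (R2) it has
a $k$-point $w_1$, and then $w'=w_1\cdot n$ with $n\in N(\A)$. Hence
$q(w_1)\cdot n=q(w')\in\sU$, which proves (P). \qed
\end{subsec}

\begin{subsec}
\emph{Proof of Main Theorem \ref{thm:main}.}
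We return to the groups of the theorem and write $N=G\scu$. As a variety, $N$ is the
product of $G\ssc$ and an affine space. Since $G\ssc(k)$ is dense in $G\ssc(\A^S)$
and $k$ is dense in $\A^S$, the set $N(k)\,N(k_S)$ is dense in $N(\A)$.

Let $x\in X(\A)$ be orthogonal to $\Br_1(X,G)$, and let $\sU$ be a saturated open
neighbourhood of $x$. By (P) there is $x_1\in X(k)$ such that the open set
$\{n\in N(\A):x_1\cdot n\in\sU\}$ is nonempty. This set therefore contains a product
$n_0\,n_f\,n_\infty$ with $n_0\in N(k)$, $n_f\in N(k_{S_f})$ and
$n_\infty\in N(k_\infty)$. As $N(k_\infty)$ is connected by (R2) and $\sU$ is
saturated, we get $(x_1\cdot n_0)\cdot n_f\in\sU$. Thus the image of $x$ in
$X(\A)_\bullet$ lies in the closure of $X(k)\cdot N(k_{S_f})$.

Conversely, let $x_1\in X(k)$ and $b\in\Br_1(X,G)$, and consider the orbit map
$\omega\colon N\to X$, $n\mapsto x_1\cdot n$. Over $\kbar$ it factors through $\pi$,
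because $x_1\in\pi(G(\kbar))$. Hence $\omega^*b\in\Br_1(N)=\Br(k)$ by (R5), and
$\langle b,x_1\cdot n\rangle=\langle\omega^*b,n\rangle=0$ for all $n\in N(\A)$. Since
$\langle b,-\rangle$ is locally constant, it vanishes on the closure of
$X(k)\cdot N(k_{S_f})$ in $X(\A)_\bullet$. \qed
\end{subsec}

\end{document}
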